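\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title{Inflectional loci of scrolls: residues and non-emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset \mathbb P^N$ be an $n$-dimensional scroll over a smooth
variety $Y$ of dimension $m\ge 2$, and let $k\ge 2$. Suppose that
$n\ge 5m$, or that $n\ge 4m$ and $k$ is even. We prove that the $k$th
inflectional locus of $X$ is non-empty whenever its expected dimension is
non-negative. Nothing is assumed about $Y$, and the resulting lower bound
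on $N$ for uninflected scrolls is sharp. The proof rests on formulas of
Pl\"ucker type: when the flexes are finite in number and simple, every
Chern number of $Y$ is a sum of local residues at the flexes. We also
obtain a bound for scrolls with smaller fibers and a sharp
characterization of the Veronese varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset \mathbb P^N=\mathbb P(V)$ be a smooth, non-degenerate complex
scroll of dimension $n$ over a smooth projective variety $Y$ of dimension
$m$. Thus $X=\mathbb P(\mathcal V)$ for a vector bundle $\mathcal V$ of rank
$r=n-m+1$ on $Y$, and the hyperplane bundle $\mathcal L$ is the tautological
one. The $k$th osculating spaces of $X$ are given by the jet map
$j_k\colon V_X\to \mathcal P^k_X(\mathcal L)$, whose rank is at most
\[\textstyle r_k=(n-m)\binom{m+k-1}{m}+\binom{m+k}{m}.\]
We denote by $\Phi_k$ the locus where the rank is smaller than $r_k$, and
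call $X$ \emph{uninflected} (of order $k$) if $\Phi_k=\emptyset$. The
expected codimension of $\Phi_k$ is $N+2-r_k$. Flexes are therefore
expected exactly when
\begin{equation}\label{range}
N\le r_k+n-2,
\end{equation}
and the basic question is which scrolls in this range have none.

For $m=1$ the answer is known: only the balanced rational normal scrolls.
This is due to Shifrin \cite{Sh} and Piene and Tai \cite{PT} for surfaces,
and to Lanteri, Mallavibarrena and Piene \cite{LMP1} in general. For
$m\ge 2$ the latter authors computed the class of $\Phi_k$ by Porteous'
formula \cite{LMP2}. They deduced that flexes exist in a number of special
cases, for instance over abelian surfaces and, when $k=2$ and $n=m+1$, over
$\mathbb P^2$, $\mathbb P^3$ and the quadric threefold. The obstacle to
going further is that the class of $\Phi_k$ is a complicated polynomial in
the Chern classes of $Y$ and $\mathcal V$, with coefficients of both signs.
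Other criteria for the existence of flexes are given in \cite{BF}, and the
case $m=1$ is studied further in \cite{Hi}.

In this paper we answer the question for every base and every $k\ge 2$,
provided that the fibers are large. Our main result, Theorem \ref{main},
says that \emph{if $m\ge 2$ and $n\ge 5m$, then no scroll in the range
\eqref{range} is uninflected}; for even $k$ it is enough that $n\ge 4m$.
The range cannot be enlarged, since uninflected scrolls with $N=r_k+n-1$
exist over any $Y$.

The reason is that the flexes control many more characteristic numbers
than the one given by Porteous' formula. For scrolls as in Theorem
\ref{main} with finitely many simple flexes, Theorem \ref{plucker}
expresses each Chern number of $Y$ as a sum of local residues at the
flexes. It does the same for
\begin{equation}\label{positive}\textstyle
\bigl(mr(k-1)+n\bigr)\bigl(c_1(\mathcal V)+\frac{rk}{m+1}K_Y\bigr)^m
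+(m-1)(r-1)\,c_1(\mathcal V)^m .
\end{equation}
For an uninflected scroll in the range \eqref{range} this number would be
zero, whereas the cone theorem shows that it is positive. The second
summand disappears when $m=1$ or $r=1$, which leaves room for the balanced
scrolls and for the Veronese varieties.

The residues come from an exterior power of an extension class of
osculating bundles. Contracting powers of Atiyah classes \cite{At} with
invariant tensors, and the Dolbeault description of jet bundles that we
use, are ideas found in Kapranov's work \cite{Ka}. The passage from a
vanishing statement to residues is modeled on that of Baum and Bott
\cite{BB}, and the exterior power is analogous to the exterior minors of
Green \cite{Gr}. For scrolls the structure group is not reductive, and the
main task is to construct enough invariants and to evaluate them.

The residues are defined in Section \ref{scrolls}. In Section
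\ref{invariants} we construct the invariants and evaluate them by Lagrange
inversion, and in Section \ref{formulas} we prove the two theorems. When
$n>m$ but the fibers are smaller than required above, we do not settle the
whole range \eqref{range}. Section \ref{small} covers a part of it that
grows with the dimension of the fibers (Proposition \ref{smallfibers}).
Finally, Section \ref{veronese} deals with $n=m$. There we show that the
characterization of the Veronese embedding by Fulton, Kleiman, Piene and
Tai \cite{FKPT}, which concerns $N=r_k-1$, holds throughout the range
\eqref{range}, already for $k=2$ (Theorem \ref{thm-veronese}).

\section{Scrolls and residues}\label{scrolls}

We fix $k\ge 2$, write $\pi\colon X\to Y$ for the projection, and put
$p=r-1=n-m$. Local coordinates $u_1,\dots,u_m$ on $Y$ and a trivialization
of $\mathcal V$ give coordinates $u_1,\dots,u_m,v_1,\dots,v_p$ on $X$, in
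which the sections of $\mathcal L$ coming from local sections of
$\mathcal V$ have degree at most one in the $v_j$. Their $k$-jets form a
subbundle $\mathcal F_k\subseteq\mathcal P^k_X(\mathcal L)$ of rank $r_k$,
dual to the bundle $\mathcal E_k$ of \cite{LMP2}. There are exact sequences
\begin{equation}\label{ext}
0\to \mathcal T_{k+1}\to \mathcal F_{k+1}\to \mathcal F_k\to 0,
\end{equation}
where $\mathcal T_i\subseteq S^i\Omega_X\otimes\mathcal L$ consists of the
forms of degree at most one in the $dv_j$. The scheme $\Phi_k$ is defined
by the $r_k\times r_k$ minors of $j_k\colon V_X\to\mathcal F_k$.

\medskip
\noindent{\it Example.} Let $\mathcal H$ be very ample on $Y$ and take
$\mathcal V=(\mathcal H^{\otimes k})^{\oplus r}$. Then
$H^0(X,\mathcal L)$ generates $\mathcal F_k$, hence so does a general
subspace $V$ of dimension $r_k+n$. Since $r_k+n\ge 2n+2$, this subspace
embeds $X$. (Replace $\mathcal H$ by a multiple if necessary to have enough
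sections.) So there are uninflected scrolls with $N=r_k+n-1$, of every
dimension and over every base.
\medskip

Let $\beta\in H^1(X,\Hom(\mathcal T_k,\mathcal T_{k+1}))$ be the restriction
to $\mathcal T_k\subset\mathcal F_k$ of the class of \eqref{ext}. The cup
product gives
\[\beta^n\in H^n\bigl(X,\Hom(S^n\mathcal T_k,\wedge^n\mathcal T_{k+1})\bigr).\]
We regard an element of $\Hom(S^n\mathcal T_k,\wedge^n\mathcal T_{k+1})$ as
a polynomial map of degree $n$ on $\mathcal T_k$. If the $(0,1)$-form $b$
represents $\beta$, then $\beta^n$ is represented, up to a constant, by the
form whose value on tangent vectors $\bar w_1,\dots,\bar w_n$ is the map
\[f\mapsto b(\bar w_1)f\wedge\dots\wedge b(\bar w_n)f .\]

To extract numbers from $\beta^n$ we use a model for the fibers. Let $W$
and $U$ be vector spaces with bases $u_1,\dots,u_m$ and $v_1,\dots,v_p$.
Let $e_1,\dots,e_m$ be the dual basis of $T=W^\vee$, and set
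\[R_i=S^iW\oplus (S^{i-1}W\otimes U)\subseteq S^i(W\oplus U).\]
We always write an element of $R_i$ as $f=q+\sum_j v_jq_j$, with $q$ and
the $q_j$ polynomials in $u$. Consider a homogeneous polynomial map of
degree $n$,
\[P\colon R_k^\vee\to \wedge^nR_{k+1}^\vee .\]
It defines a linear map
$\langle P,\cdot\,\rangle\colon\Hom(S^nR_k,\wedge^nR_{k+1})\to
\det(W\oplus U)\cong\mathbb C$, which sends the polynomial
$f\mapsto D(f)^n\Lambda/n!$ to $P(D)(\Lambda)$. We call $P$
\emph{admissible} if this map is equivariant for the subgroup of
$GL(W\oplus U)$ fixing $W$ pointwise. We call $P$ \emph{invariant} if it is
equivariant for the whole stabilizer of $W$. The group $SL(W)$ acts on the
space of admissible maps, and the fixed vectors are the invariant ones.

The stabilizer of $W$ is the structure group of
$\pi^*\Omega_Y\subseteq\Omega_X$, and the twists by $\mathcal L$ cancel in
$\Hom(S^n\mathcal T_k,\wedge^n\mathcal T_{k+1})$. An invariant $P$ therefore
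gives a class $P(\beta^n)\in H^n(X,K_X)$.

Suppose that \eqref{range} holds and that $x$ is an isolated reduced point
of $\Phi_k$. Then $N=r_k+n-2$, and $j_{k,x}$ has corank one, since otherwise
all the minors would vanish to second order. Let $D$ be a linear form on
$\mathcal F_{k,x}$ whose kernel is the image of $j_{k,x}$. Let
$s_1,\dots,s_n\in V$ be a basis of $\ker j_{k,x}$, with leading forms
$f_1,\dots,f_n\in\mathcal T_{k+1,x}$. Write $D(df_i)$ for the covector
$w\mapsto D(\partial_wf_i)$, and define
\[
\res_x(P)=\frac{P(D|_{\mathcal T_{k,x}})(f_1\wedge\dots\wedge f_n)}
{D(df_1)\wedge\dots\wedge D(df_n)} .
\]
Numerator and denominator lie in $K_{X,x}$, and the quotient does not depend
on the choices. The next proof shows that the denominator is not zero.

\begin{prp}\label{residue}
Assume \eqref{range}, and assume that $\Phi_k$ is finite and reduced,
possibly empty. Then, for every invariant $P$,
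\[\int_XP(\beta^n)=C\sum_{x\in\Phi_k}\res_x(P),\]
where $C\ne0$ depends only on $n$.
\end{prp}

\begin{proof}
Let $x\in\Phi_k$. Choose a complement $V_0\subset V$ to $\ker j_{k,x}$ and a
local section $s_0$ of $\mathcal V$ with $D(j_ks_0)=1$. Near $x$ we have
$\mathcal F_k=j_k(V_0\otimes\mathcal O)\oplus\mathcal O\,j_ks_0$, and we
extend $D$ as the second projection. Put $z_i=D(j_ks_i)$ for $1\le i\le n$.
These functions define $\Phi_k$, so they are coordinates at $x$. As $s_i$
vanishes to order $k+1$, we have $dz_i=D(df_i)$ at $x$. Adding to $s_i$ a
section of $V_0\otimes\mathcal O$ that vanishes at $x$, we get a local
section $\tilde s_i$ of $V_X$ with $j_k\tilde s_i=z_i\,j_ks_0$. Then
\[\tilde f_i=j_{k+1}\tilde s_i-z_i\,j_{k+1}s_0\]
is a holomorphic section of $\mathcal T_{k+1}$ with value $f_i$ at $x$.

Let $o_1,\dots,o_n$ be smooth functions with $o_i=\bar z_i/|z|^2$ outside a
small ball around $x$. Split \eqref{ext} near $x$ by
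$j_ks\mapsto j_{k+1}s$ for $s\in V_0$, and
\[j_ks_0\mapsto j_{k+1}s_0+\textstyle\sum_i o_i\tilde f_i .\]
Outside the ball the last expression equals
$j_{k+1}(\sum o_i\tilde s_i)$. By a partition of unity we obtain a global
smooth splitting which, outside these balls, is the composite of a right
inverse $\mathcal F_k\to V_X$ of $j_k$ with $j_{k+1}$. Let $b$ be the
corresponding representative of $\beta$. Outside the balls $b$ takes values
in the image of $\ker j_k$, which has rank at most $n-1$, so its $n$th power
vanishes. Inside the ball around $x$ we have
$b\,f=D(f)\sum\bar\partial o_i\,\tilde f_i$. Up to a constant, $P(\beta^n)$
is represented there by
\[\bar\partial o_1\wedge\dots\wedge\bar\partial o_n\wedge
P(D)(\tilde f_1\wedge\dots\wedge\tilde f_n).\]
The last factor is a holomorphic $n$-form with value
$\res_x(P)\,dz_1\wedge\dots\wedge dz_n$ at $x$. Stokes' theorem and the
Bochner--Martinelli formula finish the proof.
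\end{proof}

We now compute the same integral on $Y$. Set
\[\mathfrak g=(S^2W\otimes T)\oplus (W\otimes\End\mathbb C^r).\]
An element $(a,a')$ of $\mathfrak g$ consists of a quadratic vector field and
a matrix of linear forms. It acts on $\mathbb C^r$-valued polynomials by
$s\mapsto a(s)+a's$.

Choose, smoothly in $y\in Y$, a $(k+1)$-jet of an identification of
$(Y,y)$ with $(T_{Y,y},0)$ and of $\mathcal V$ with the trivial bundle
$\mathcal V_y$, inducing the identity on $T_{Y,y}$ and on $\mathcal V_y$.
This is possible because the choices at $y$ form a torsor under a unipotent
group. As in \cite{Ka}, we get a smooth isomorphism
$\mathcal P^{k+1}_Y(\mathcal V)\cong\bigoplus_{i\le k+1}
S^i\Omega_Y\otimes\mathcal V$ under which the holomorphic structure becomes
\begin{equation}\label{dbar}
\bar\partial+\rho_1+\rho_2+\cdots .
\end{equation}
Here $\rho_d$ is a $(0,1)$-form on $Y$ with values in the Lie algebra of that
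group, and it raises degrees by $d$. In particular $\rho_1=(a,a')$ has values
in the bundle with fiber $\mathfrak g$. The forms $a$ and $a'$ represent the
Atiyah classes of $Y$ and $\mathcal V$. The induced actions on
$\det\mathcal V$ and $K_Y$ are given by $(a,\tr a')$ and $(a,\dv a)$. Hence
$\tr a'$ and $\dv a$ represent $c_1(\mathcal V)$ and $K_Y$, up to one and
the same non-zero constant \cite{At}.

Let $\mathcal A$ be the space of $GL_r$-invariant alternating $m$-linear forms
on $\mathfrak g$. If $\Psi\in\mathcal A$ is $SL(W)$-invariant, it is an
equivariant map $\wedge^m\mathfrak g\to\det W$, and we have the characteristic
number
\[\Psi[Y,\mathcal V]=\int_Y\Psi(\rho_1,\dots,\rho_1).\]
All Chern numbers of the pair $(Y,\mathcal V)$ are of this form.

Given a unit vector $\mathbf l\in\mathbb C^r$, identify $U$ with
$\mathbf l^\perp$ and $f\in R_i$ with the $\mathbb C^r$-valued polynomial
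$q\,\mathbf l+\sum q_jv_j$. Keeping only the two diagonal blocks of $a'$, we
let $\mathbf x=(a,a')\in\mathfrak g$ act as a map $R_k\to R_{k+1}$. For
admissible $P$ define $\Psi_P\in\mathcal A$ by
\[
\Psi_P(\mathbf x_1,\dots,\mathbf x_m)=\int\bigl\langle P,\ f\mapsto
\mathbf x_1f\wedge\dots\wedge\mathbf x_mf\wedge v_1q\wedge\dots\wedge v_pq
\bigr\rangle\,d\mathbf l ,
\]
where $d\mathbf l$ is the unitarily invariant probability measure. The
integrand does not depend on the basis of $\mathbf l^\perp$, and
$P\mapsto\Psi_P$ commutes with $SL(W)$.

\begin{lem}\label{pushforward}
If $P$ is invariant, then $\int_XP(\beta^n)=C'\,\Psi_P[Y,\mathcal V]$, where
$C'\neq0$ depends only on $m$ and $n$.
\end{lem}

\begin{proof}
A hermitian metric on $\mathcal V$ gives a smooth splitting
$\pi^*\mathcal V=\mathcal L\oplus\mathcal U$, where $\mathcal U$ is the
kernel of $\pi^*\mathcal V\to\mathcal L$. Give weight $1$ to $\Omega_Y$ and
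$\mathcal U$, and weight $0$ to $\mathcal L$. Then $\mathcal F_{k+1}$ is the
quotient of $\pi^*\mathcal P^{k+1}_Y(\mathcal V)$ by the part of weight
$k+2$, and the part of weight $i\le k+1$ is $\mathcal T_i$. So $\beta$ is
represented by the part of the pullback of \eqref{dbar} that raises weights
by one. This is the sum of three terms: the second fundamental form
$\mathcal L\to\mathcal U$ of the splitting, the diagonal blocks of $\rho_1$,
and the block $\mathcal U\to S^2\Omega_Y\otimes\mathcal L$ of $\rho_2$.

On vectors tangent to a fiber only the first term survives. On a suitable
basis of them it acts by $f\mapsto v_jq$, $1\le j\le p$. Thus $\beta^n$
contains the factor $v_1q\wedge\dots\wedge v_pq$, which kills the
contribution of the first term to the other $m$ factors. With respect to
the scalars in $GL(U)$, this factor has degree $p$, as does
$\det(W\oplus U)$, while the second and third terms have degrees $0$ and
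$-1$. So the third term does not contribute to $P(\beta^n)$. What remains
is the integrand defining $\Psi_P$, times the invariant volume form of the
fiber. Now integrate along the fibers.
\end{proof}

Alternating forms can be replaced by ordinary polynomials. Let
$h=(\Gamma,\Theta)\in\End W\oplus\End\mathbb C^r$, where $\Gamma$ acts on
polynomials as a derivation. For $w\in W$ let $wh\in\mathfrak g$ be the
operator $s\mapsto w\,(\Gamma s+\Theta s)$. For $\Psi\in\mathcal A$ put
\[\widetilde\Psi(h)=\Psi(u_1h,\dots,u_mh).\]
The map $\Psi\mapsto\widetilde\Psi$ commutes with $SL(W)$, which acts on
$\Gamma$ by conjugation.

\begin{lem}\label{restriction}
An $SL(W)$-invariant form $\Psi\in\mathcal A$ is determined by
$\widetilde\Psi$.
\end{lem}

\begin{proof}
Such a form is determined by its values on the invariant tensors in
$\mathfrak g^{\otimes m}$. By the first fundamental theorem of invariant
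theory \cite{We}, these are spanned by tensors obtained as follows: put
$u_1\wedge\dots\wedge u_m$ into $m$ of the slots $W$, and join the remaining
slots $W$ to the slots $T$ by copies of the identity. The result is zero if
the determinant occupies both slots of some $S^2W$. Otherwise it occupies
exactly one slot in each of the $m$ factors, and the tensor is a sum of
expressions
\[\textstyle\sum_{\varpi\in S_m}\operatorname{sgn}(\varpi)\,
u_{\varpi(1)}h_1\otimes\dots\otimes u_{\varpi(m)}h_m .\]
The value of $\Psi$ on this expression is the polarization of
$\widetilde\Psi$ at $h_1,\dots,h_m$.
\end{proof}

Write $\mu=\tr\Theta$. The vector field $w\Gamma$ has divergence
$(\tr\Gamma)w+\Gamma w$. So, up to a constant independent of $z$, the number
$(c_1(\mathcal V)+zK_Y)^m$ corresponds to the polynomial
\begin{equation}\label{adjoint}
\det(\mu+z\tr\Gamma+z\Gamma)=\mu^m+z(m+1)\mu^{m-1}\tr\Gamma+\cdots,
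\end{equation}
where the dots are terms of degree at least two in $\Gamma$. In the same way,
the product of $c_1(\mathcal V)^{m-d}$ with a monomial of degree $d$ in the
Chern classes of $Y$ corresponds to $\mu^{m-d}$ times a polynomial of degree
$d$ in $\Gamma$.

\section{The case of large fibers: construction of invariants}
\label{invariants}

Set $\iota=3$ if $k$ is even and $\iota=4$ if $k$ is odd. In this section
and the next we assume
\begin{equation}\label{large}
m\ge2,\qquad n\ge(\iota+1)m .
\end{equation}
We first write down admissible maps that are not polynomial, and then
approximate them.

The graded space $\bigoplus R_i^\vee$ is the algebra
$S(T\oplus U^\vee)/(U^\vee)^2$. An element $D\in R_k^\vee$ has components
$\sigma=D|_{S^kW}\in S^kT$ and $\tau_j=D(v_j\,\cdot\,)\in S^{k-1}T$. If
$\omega$ is a form in $u$, we write $D\cdot\omega$ for the linear form
$f\mapsto D(\omega f)$, and similarly for $\sigma$. Define an $m\times m$
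matrix $Z=Z(\sigma)$ by
\[Z_{il}=\sigma(u_i^{k-1}u_l).\]
We fix $\sigma_0\in S^kT$ with the following two properties:
\begin{itemize}
\item[(a)] $Z(\sigma_0)$ is the identity matrix;
\item[(b)] the map $S^{\lceil k/2\rceil}W\to S^{\lfloor k/2\rfloor}T$,
$\omega\mapsto\sigma_0\cdot\omega$, is onto.
\end{itemize}
Such a $\sigma_0$ exists arbitrarily close to the Fermat form
$\sigma_F\colon q\mapsto\sum_iq(e_i)$. For $k=2$ we take $\sigma_F$ itself.
Suppose $k\ge3$. Condition (b) is Zariski open and $GL(W)$-invariant, and it
holds for the sum of the evaluations at $\dim S^{\lfloor k/2\rfloor}W$
general points. Put $\Gamma_{il}=(\Gamma u_l)(e_i)$. The derivative of $Z$
at $\sigma_F$ along $\Gamma\in\End W$ has entries $\Gamma_{il}$ off the
diagonal and $k\Gamma_{ii}$ on it. So, by the implicit function theorem,
any $\sigma$ near $\sigma_F$ satisfies (a) after a small change of basis.

Let $\gamma_j\in R_{k+1}^\vee$ be the form $f\mapsto\sigma_0(q_j)$. By a
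\emph{covariant} we mean a map $\chi\colon D\mapsto\chi(D)\in R_{k+1}^\vee$,
defined and holomorphic for $\sigma$ near $\sigma_0$, of the shape
\[\chi(D)(f)=\chi'(\sigma)(q)+\textstyle\sum_j\chi''(\sigma)(\tau_j)(q_j),\]
where $\chi'(\sigma)\in S^{k+1}T$ and
$\chi''(\sigma)\in\Hom(S^{k-1}T,S^kT)$ satisfy
\begin{equation}\label{shear}
\chi''(\sigma)(\sigma\cdot w)=\chi'(\sigma)\cdot w\quad\text{for all }w\in W.
\end{equation}
A covariant commutes with $GL(U)$, and \eqref{shear} says that it commutes
with the substitutions $v_j\mapsto v_j+w_j$, $w_j\in W$. These substitutions
fix $\sigma$ and the $\gamma_j$. Hence, for covariants $\chi_i$,
\begin{equation}\label{product}
P=g(\sigma)\,\chi_1\wedge\dots\wedge\chi_m\wedge\gamma_1\wedge\dots\wedge\gamma_p
\end{equation}
is admissible, as soon as $g$ and the $\chi_i$ are homogeneous polynomials
whose degrees add up to $n$.

\begin{lem}\label{generation}
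Near $\sigma_0$, the covariants form a free module over the holomorphic
functions of $\sigma$, with a basis of homogeneous polynomial covariants of
degree $\iota$ in $D$.
\end{lem}

\begin{proof}
By (a), the map $w\mapsto\sigma\cdot w$ is injective near $\sigma_0$. So the
solutions $(\chi',\chi'')$ of \eqref{shear} form a vector bundle, which is an
extension of $S^{k+1}T$ by $\Hom(S^{k-1}T/\sigma\cdot W,\,S^kT)$. It is
enough to span its fiber at $\sigma_0$. Consider the products
\[\chi(D)=(D\cdot\omega_1)(D\cdot\omega_2)\cdots(D\cdot\omega_\iota),\]
where the factors have degrees $1,\frac k2,\frac k2$ in
$\bigoplus R_i^\vee$ if $k$ is even, and $1,1,\frac{k-1}2,\frac{k-1}2$ if $k$
is odd. They are covariants, since the substitutions above fix the forms
$\omega_i$. By (a) and (b), the elements
$\Pi=\prod_{i\ge2}(\sigma_0\cdot\omega_i)$ span $S^kT$, so the values
$\chi'(\sigma_0)=(\sigma_0\cdot\omega_1)\Pi$ span $S^{k+1}T$. If
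$\sigma_0\cdot\omega_1=0$, then $\chi'(\sigma_0)=0$ and
$\chi''(\sigma_0)(\tau)=\tau(\omega_1)\Pi$. Such $\omega_1\in S^{k-1}W$ are
exactly the linear forms on $S^{k-1}T/\sigma_0\cdot W$. So these products
span the kernel as well.
\end{proof}

The covariants that we really want to use are the following. Let $\tau$ be
the $m\times p$ matrix with entries $\tau_{ij}=D(u_i^{k-1}v_j)$, put
$\varphi=Z^{-1}\tau$, and set
\[\psi_i(D)(f)=q(e_i)+\textstyle\sum_j\varphi_{ij}\,q_j(e_i),
\qquad 1\le i\le m.\]
If $\tau_j=\sigma\cdot w$, then $\varphi_{ij}=w(e_i)$. So \eqref{shear} holds,
and $\psi_i$ is a covariant, homogeneous of degree $0$.

To state the result, take anticommuting variables $\alpha_i,\xi_i$ for
$1\le i\le m$. Put $\varepsilon_i=\alpha_i\xi_i$ and
$\varepsilon=\diag(\varepsilon_1,\dots,\varepsilon_m)$. Define
\[B_{il}=\bigl(\Gamma(u_i^{k-1})\bigr)(e_l),\qquad
\nu_i=\textstyle\sum_l\sigma_0\bigl(u_l\,\Gamma(u_i^{k-1})\bigr)\,\xi_l .\]
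Thus $B_{il}=\Gamma_{li}$ if $k=2$, and $B=(k-1)\diag(\Gamma_{ii})$ if
$k\ge3$.

\begin{prp}\label{evaluation}
Let $g$ be a function of an $m\times m$ matrix, holomorphic near the identity
and homogeneous of degree $n$. There is an admissible $P$ such that
$\widetilde\Psi_P/p!$ is the coefficient of
$\varepsilon_1\cdots\varepsilon_m$ in
\begin{equation}\label{formula}
g(Z)\left(\frac{\det Z}{\det(Z-B\varepsilon)}\right)^{p}\
\prod_{i=1}^m(1+\varepsilon_i\mu+\alpha_i\nu_i),
\end{equation}
where $Z=1+\varepsilon\Gamma+B\varepsilon-\diag(\alpha_i\nu_i)$.
\end{prp}

\begin{proof}
Fix $h=(\Gamma,\Theta)$ and $\mathbf l$. Let $\lambda\in\mathbb C$ and
$A\in\End U$ be the diagonal blocks of $\Theta$. Then $\mu=\lambda+\tr A$,
and $u_lh$ acts on $R_k$ as $f\mapsto u_l\,hf$, where
\[hf=(\Gamma+\lambda)q+\textstyle\sum_j\bigl(v_j\,\Gamma q_j+(Av_j)\,q_j\bigr).\]

\smallskip
\emph{Step 1: a finite formula.} Let $P$ be a polynomial map of the form
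\eqref{product}. Take further anticommuting variables $\zeta_j,\eta_j$ for
$1\le j\le p$, and put
\[S=\Bigl(\sum_i\alpha_i\chi_i(D)+\sum_j\zeta_j\gamma_j\Bigr)
\Bigl(\sum_l\xi_l\,u_l\,hf+\sum_j\eta_j\,v_jq\Bigr).\]
The value of $P(D)$ on
$u_1hf\wedge\dots\wedge u_mhf\wedge v_1q\wedge\dots\wedge v_pq$ is $g$ times a
determinant, namely the coefficient of $\prod\varepsilon_i\prod\zeta_j\eta_j$
in $\exp S$. Now $S$ is linear in $f$. With $t=\sum\zeta_j\eta_j$ and
$D_0=(\sigma_0,0)$, we write
\[S=\bigl(tD_0+\mathcal Y(D)\bigr)(f),\]
where $\mathcal Y$ collects the terms of types $\alpha\xi$, $\alpha\eta$ and
$\zeta\xi$. To apply $\langle P,\cdot\,\rangle$ we replace the coordinates of
$f$ by the partial derivatives with respect to $D$, and then put $D=0$. Applied
to $g\exp S$ this gives $F(tD_0)$, where
\[F=\sum_I\frac1{I!}\,\partial^I\bigl(g\,\mathcal Y^I\bigr)\]
and $I$ runs through the multi-indices.

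The coefficient of $\varepsilon_1\cdots\varepsilon_m$ in $F$ is a sum
$F_0+\dots+F_m$, where $F_d$ has degree $d$ in $\zeta$ and in $\eta$. The term
$F_d$ comes from $|I|=m+d$, so it is homogeneous of degree $p-d$ in $D$.
Therefore the integrand of $\widetilde\Psi_P(h)$ is
\begin{equation}\label{finite}
\text{the coefficient of }\textstyle\prod_j\zeta_j\eta_j\text{ in }
\sum_{d=0}^m t^{p-d}F_d(D_0).
\end{equation}

\smallskip
\emph{Step 2: approximation.} The expression \eqref{finite} makes sense when
$g$ and the $\chi_i$ are only holomorphic near $D_0$, and it is linear in
$g\,\chi_1\otimes\dots\otimes\chi_m$. It involves at most $m$
differentiations with respect to $\sigma$, because every term of a
$\sigma$-component of $\mathcal Y$ contains some $\alpha_i$.

By Lemma \ref{generation}, the tensor
$g(Z)\,\psi_1\otimes\dots\otimes\psi_m$ is a linear combination of tensor
products of polynomial covariants of degree $\iota$. The coefficients are
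functions of $\sigma$, homogeneous of degree $n-\iota m$. This degree is at
least $m$ by \eqref{large}. Hence each coefficient has the same $m$-jet at
$\sigma_0$ as a homogeneous polynomial of the same degree: take its Taylor
polynomial on an affine hyperplane through $\sigma_0$ not containing $0$, and
homogenize. Making these replacements, we get an admissible $P$ whose
integrand is \eqref{finite}, computed for $g=g(Z)$ and $\chi_i=\psi_i$.

\smallskip
\emph{Step 3: inversion.} We use the Lagrange--Good formula \cite{Go,Ge} in the
following form. Over a commutative $\mathbb Q$-algebra, let $g$ be a power
series centered at $D_0$, and let $\mathcal Y$ be a vector of such series with
coefficients in a nilpotent ideal. Then
\[\sum_I\frac1{I!}\,\partial^I\bigl(g\,\mathcal Y^I\bigr)(D_0)
=\frac{g(D)}{\det(1-\mathcal Y'(D))},\]
where $D$ is the unique solution of $D=D_0+\mathcal Y(D)$ and $\mathcal Y'$ is
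the Jacobian matrix. We apply this over the even part of our exterior algebra.

Set $s_i=\alpha_i\sum_j\varphi_{ij}\eta_j$ and
$Q_{ij}=\zeta_j\nu_i+(\zeta A)_j\xi_i$. Evaluating $D=D_0+\mathcal Y(D)$ on
$u_i^{k-1}u_l$ and on $u_i^{k-1}v_j$, and using (a), we find
\begin{equation}\label{system}
\begin{aligned}
Z&=1+\varepsilon\Gamma+B\varepsilon+\diag(\lambda\varepsilon_i+s_i),\\
\tau&=B\varepsilon\varphi+\varepsilon\varphi A+Q .
\end{aligned}
\end{equation}
Since $\tau=Z\varphi$, this gives
$(Z-B\varepsilon)\varphi-\varepsilon\varphi A=Q$. The $i$th row of
$Z-B\varepsilon-1$ is divisible by $\alpha_i$. Multiplying by $\alpha_i$ we
therefore get $\alpha_i\varphi_{ij}=\alpha_iQ_{ij}$, and so
\[s_i=-\varepsilon_i\hat a-\alpha_i\nu_it,\qquad\text{where }
\hat a=\textstyle\sum_j(\zeta A)_j\eta_j .\]

The vector $\mathcal Y$ depends on $D$ only through $\varphi$. So
$\det(1-\mathcal Y')$ can be computed on the space of $m\times p$ matrices
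$\dot\varphi$. Differentiating \eqref{system} and $\varphi=Z^{-1}\tau$, we see
that it is the determinant of $Z^{-1}(J_0+J_1)$, where
\[J_0\dot\varphi=(Z-B\varepsilon)\dot\varphi,\qquad
J_1\dot\varphi=-\varepsilon\dot\varphi A
+\diag\bigl(\alpha_i\textstyle\sum_j\dot\varphi_{ij}\eta_j\bigr)\,\varphi .\]
The operator $J_1$ acts on each row separately. Its $i$th block is divisible by
$\alpha_i$ and has trace $s_i-\varepsilon_i\tr A$. As $\alpha_i^2=0$, we have
$J_1J_0=J_1$, that is, $J_0+J_1=(1+J_1)J_0$. Thus
\[\det(1-\mathcal Y')=\left(\frac{\det(Z-B\varepsilon)}{\det Z}\right)^p
\prod_i(1+s_i-\varepsilon_i\tr A).\]
Put $y_i=\lambda\varepsilon_i+s_i=\varepsilon_i(\lambda-\hat a)-\alpha_i\nu_it$.
We have shown that
\begin{equation}\label{beforemean}
F(D_0)=g(Z)\left(\frac{\det Z}{\det(Z-B\varepsilon)}\right)^p
\prod_i(1+\varepsilon_i\mu-y_i),
\end{equation}
with $Z=1+\varepsilon\Gamma+B\varepsilon+\diag(y_i)$.

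\smallskip
\emph{Step 4: the mean over $\mathbf l$.} The right hand side of
\eqref{beforemean} is a polynomial in $t$ and $\lambda-\hat a$ whose
coefficients do not depend on $\mathbf l$. In \eqref{finite}, a monomial
$t^i(\lambda-\hat a)^d$ contributes the coefficient of $\prod\zeta_j\eta_j$ in
$t^{p-d}(\lambda t-\hat a)^d$. These contributions have a generating function:
the coefficient of $\prod\zeta_j\eta_j$ in $(t+z(\hat a-\lambda t))^p$ is
$p!\det(1+z(A-\lambda))$.

Regard $\lambda=\langle\Theta\mathbf l,\mathbf l\rangle$ as a function on the
projective space of lines in $\mathbb C^r$. In the chart
$\mathbf l+\mathbf l^\perp$, its complex Hessian at $\mathbf l$ is $A-\lambda$.
So, for the Fubini--Study form $\Omega$,
\[(\Omega+z\sqrt{-1}\,\partial\bar\partial\lambda)^p
=\det(1+z(A-\lambda))\,\Omega^p .\]
By Stokes' theorem this determinant has mean $1$ for every $z$. Hence the
contribution of $t^i(\lambda-\hat a)^d$ has mean $p!$ if $d=0$, and mean $0$
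otherwise. In other words, up to the factor $p!$, taking the mean amounts to
setting $t=1$ and $\lambda-\hat a=0$ in \eqref{beforemean}. This gives
\eqref{formula}.
\end{proof}

\section{The case of large fibers: formulas and uninflected scrolls}
\label{formulas}

\begin{thm}\label{plucker}
Let $m\ge2$ and $k\ge2$. Let $n\ge4m$ if $k$ is even, and $n\ge5m$ if $k$ is
odd. Let $\mathfrak c$ be either
\begin{itemize}
\item[(i)] the product of $c_1(\mathcal V)^{m-d}$ with a monomial of degree $d$
in the Chern classes of $Y$, where $2\le d\le m$, or
\item[(ii)] the expression \eqref{positive}.
\end{itemize}
Then there is an invariant $P$, depending only on $m$, $n$, $k$ and the
expression $\mathfrak c$, such that
\[\int_Y\mathfrak c=\sum_{x\in\Phi_k}\res_x(P)\]
for every $n$-dimensional scroll $X\subset\mathbb P^N$ over an $m$-dimensional
base $Y$ for which $N\le r_k+n-2$ and $\Phi_k$ is finite and reduced, possibly
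empty.
\end{thm}

\begin{proof}
By Proposition \ref{residue} and Lemmas \ref{pushforward} and
\ref{restriction}, we have to show that the polynomial in $(\Gamma,\Theta)$
corresponding to $\mathfrak c$ equals $\widetilde\Psi_P$ for some invariant
$P$. Let $E$ be a linear form on the homogeneous polynomials of degree $m$ in
$(\Gamma,\Theta)$. Assume that $E$ is invariant under conjugation of $\Gamma$
and vanishes on $\widetilde\Psi_P$ for all invariant $P$. It is enough to prove
that every such $E$ vanishes on the polynomial corresponding to $\mathfrak c$.
Since $SL(W)$ is reductive, $E$ vanishes on $\widetilde\Psi_P$ for all
admissible $P$, in particular on the polynomials of Proposition
\ref{evaluation}.

We first show, by descending induction on $d$, that
\begin{equation}\label{vanishing}
E\bigl(\mu^{m-d}G(\Gamma)\bigr)=0\quad
\text{for every form $G$ of degree $d$, }\ 2\le d\le m.
\end{equation}
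Take $g=Z_{11}^{n-d}g_d$ in Proposition \ref{evaluation}, where $g_d$ is a
product of $d$ factors of the form $Z_{il}$ or $Z_{ii}-Z_{ll}$, with $i\ne l$
and $i,l\le d$. In \eqref{formula} the matrix $Z-1$ is linear in $\Gamma$. So
$g_d(Z)$ has degree $d$ in $\Gamma$, and it is divisible by
$\alpha_1\cdots\alpha_d$. Let $[g_d]$ be the coefficient of
$\varepsilon_1\cdots\varepsilon_d$ in $g_d(Z)$. Terms of higher degree in
$\Gamma$ are killed by $E$, by induction, and we get
\[E\bigl(\mu^{m-d}[g_d]\bigr)=0 .\]
So we need to know that a conjugation invariant linear form $E_d$ on forms of
degree $d$ in $\Gamma$ is zero if it vanishes on all the $[g_d]$. This is an
open condition on $\sigma_0$. We may take $\sigma_0$ as close to $\sigma_F$ as
we please, so it suffices to check the condition at $\sigma_F$, where
$\nu_i=\sum_lB_{il}\xi_l$.

For $\varpi\in S_d$ put $\Gamma_\varpi=\prod_{i\le d}\Gamma_{i,\varpi(i)}$. The
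invariant tensors in $(\End W)^{\otimes d}$ are spanned by the permutations,
and $d\le m$. Hence $E_d$ is determined by the numbers $E_d(\Gamma_\varpi)$,
which depend only on the cycle type of $\varpi$. If $\varpi$ moves an index
$i_0$, take
\[g_d=\prod_{\varpi(i)\ne i}Z_{i,\varpi(i)}
\prod_{\varpi(i)=i}(Z_{ii}-Z_{i_0i_0}).\]
If $\varpi$ is the identity, take
$g_d=(Z_{11}-Z_{22})^2\prod_{i=3}^d(Z_{ii}-Z_{11})$.

For $k\ge3$ we have $Z=1+\varepsilon\Gamma$. Thus $[g_d]=\Gamma_\varpi$ in the
first case and $[g_d]=-2\Gamma_\varpi$ in the second, so $E_d=0$. For $k=2$ we
have
\[Z_{il}=\varepsilon_i\Gamma_{il}+\varepsilon_l\Gamma_{li}\quad(i\ne l),\qquad
Z_{ii}=1+\alpha_i\Bigl(\Gamma_{ii}\xi_i-\sum_{l\ne i}\Gamma_{li}\xi_l\Bigr).\]
Each non-trivial cycle of $\varpi$ contributes the product of its
$\varepsilon_i$, times the sum of the monomials of the cycle and of its inverse.
The fixed points contribute the determinant, indexed by them, with diagonal
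entries $\Gamma_{ii}$ and other entries $-\Gamma_{li}$. Hence $E_d([g_d])$ is a
non-zero multiple of $E_d(\Gamma_\varpi)$, plus a combination of values
$E_d(\Gamma_{\varpi'})$ in which $\varpi'$ has fewer fixed points than
$\varpi$. Again $E_d=0$. This proves \eqref{vanishing}, and with it case (i).

Next take $g=Z_{11}^n$. By \eqref{vanishing} we need \eqref{formula} only to
first order in $\Gamma$. At this order, terms containing $\alpha_i\xi_l$ with
$l\ne i$ do not contribute to the coefficient of
$\varepsilon_1\cdots\varepsilon_m$. By (a), the coefficient of $\xi_i$ in
$\nu_i$ is $(k-1)\Gamma_{ii}=B_{ii}$. So the three factors of \eqref{formula}
contribute $\mu^{m-1}$ times $n\Gamma_{11}$, $p(k-1)\tr\Gamma$ and
$(k-1)\tr\Gamma$ respectively. Under $E$ we may replace $\Gamma_{11}$ by
$\frac1m\tr\Gamma$. With $\kappa=mr(k-1)+n$ we obtain
\begin{equation}\label{linear}
E\bigl(m\mu^m+\kappa\,\mu^{m-1}\tr\Gamma\bigr)=0 .
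\end{equation}
On the other hand, $\kappa+(m-1)(r-1)=mrk$. So, by \eqref{adjoint}, the
polynomial corresponding to \eqref{positive} is
\[\kappa(\mu^m+rk\,\mu^{m-1}\tr\Gamma)+(m-1)(r-1)\mu^m
=rk\,(m\mu^m+\kappa\,\mu^{m-1}\tr\Gamma),\]
up to terms covered by \eqref{vanishing}. Case (ii) now follows from
\eqref{linear}.
\end{proof}

\noindent{\it Remark.} For $m=1$ the product $Z_{11}^n\psi_1$ is already a
polynomial, and the computation leading to \eqref{linear} needs no
approximation. It gives a multiple of $\deg\mathcal V+nk(g(Y)-1)$, in agreement
with the number of flexes found in \cite{LMP1}.
\medskip

\begin{thm}\label{main}
Let $X\subset\mathbb P^N$ be an $n$-dimensional scroll over a smooth projective
variety $Y$ of dimension $m\ge2$, and let $k\ge2$. Suppose that $n\ge4m$ if $k$
is even, and that $n\ge5m$ if $k$ is odd. If $N\le r_k+n-2$, then
$\Phi_k\ne\emptyset$. Thus the smallest projective space containing an
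uninflected $n$-dimensional scroll over $Y$ has dimension exactly $r_k+n-1$.
\end{thm}

\begin{proof}
Suppose that $\Phi_k=\emptyset$. Let $\mathbb P^1\to Y$ be the normalization of
a rational curve $R$. A line bundle summand of the pullback of $\mathcal V$
defines a lift $\mathbb P^1\to X$. Since $V$ generates $\mathcal F_k$, it
generates the $k$-jets of this line bundle at any point where
$\mathbb P^1\to Y$ is an immersion. So each summand has degree at least $k$,
and $c_1(\mathcal V)\cdot R\ge rk$.

By Mori's cone theorem \cite{Mo}, the closed cone of curves of $Y$ is generated
by its part where $K_Y\ge0$ and by rational curves $R$ with
$0<-K_Y\cdot R\le m+1$. As $c_1(\mathcal V)$ is ample, it follows that
$c_1(\mathcal V)+\frac{rk}{m+1}K_Y$ is nef. Hence the first summand of
\eqref{positive} is non-negative. The second is positive, because $m,r\ge2$.
But if $N\le r_k+n-2$, their sum is zero by Theorem \ref{plucker}, a
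contradiction. The last assertion follows from the Example in Section
\ref{scrolls}.
\end{proof}

In particular, for these scrolls the class of $\Phi_k$ computed in \cite{LMP2}
has positive degree whenever $\Phi_k$ has the expected codimension and this
codimension is at most $n$. The theorem also has a consequence for arbitrary
$N$.

\begin{cor}
Let $m$, $n$ and $k$ be as in Theorem \ref{main}, and let
$X\subset\mathbb P^N$ be uninflected. Then the union of the $k$th osculating
spaces of $X$ has the expected dimension $r_k+n-1$.
\end{cor}

\begin{proof}
Otherwise the center of a general projection to $\mathbb P^{r_k+n-2}$ misses
this union. It also misses the secant variety, since $2n+1\le r_k+n-2$. The
image of $X$ is then an uninflected scroll, contrary to Theorem \ref{main}.
\end{proof}

\section{The case of small fibers}\label{small}

Condition \eqref{large} was needed to have enough degree for Step 2 in the
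proof of Proposition \ref{evaluation}. When it fails, we can still work with a
lower power of $\beta$. Recall that $\iota=3$ for even $k$ and $\iota=4$ for
odd $k$.

\begin{prp}\label{smallfibers}
Let $X\subset\mathbb P^N$ be an $n$-dimensional scroll over a smooth variety of
dimension $m\ge2$, with $n-m\ge\iota$. If $X$ is uninflected of order $k\ge2$,
then
\[N\ \ge\ r_k+n-m-1+\min\Bigl\{m,\Bigl\lfloor\frac{n-m}\iota\Bigr\rfloor\Bigr\}.\]
\end{prp}

\begin{proof}
Let $c$ be the minimum in the statement. By Theorem \ref{main} we may assume
$1\le c<m$. If the bound fails, then $\ker j_k$ is a bundle of rank less than
$p+c$. So $\beta^{p+c}=0$, as in the proof of Proposition \ref{residue}.

Define admissible maps $P$ with $p+c$ in place of $n$. Now $\Psi_P$ is an
alternating $c$-linear form on $\mathfrak g$. Let $\Psi\in\mathcal A$ be its
exterior product with the linear forms $(a,a')\mapsto(\tr a')(e_i)$ for
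$c<i\le m$. Then
\[\widetilde\Psi(h)=\mu^{m-c}\,\Psi_P(u_1h,\dots,u_ch).\]
Apply the $SL(W)$-invariant part of $P\otimes(e_{c+1}\wedge\dots\wedge e_m)$ to
the zero class $\beta^{p+c}\cup\pi^*(\tr a')^{m-c}$, where the second factor is
viewed in $H^{m-c}(X,\pi^*\Omega_Y^{m-c})$. The proof of Lemma
\ref{pushforward} shows that the invariant part of $\Psi$ has characteristic
number zero. By Lemma \ref{restriction}, the characteristic numbers of
$(Y,\mathcal V)$ are the values of a conjugation invariant linear form $E$ on
polynomials in $h$. Hence $E(\widetilde\Psi)=0$.

The proof of Proposition \ref{evaluation} applies to
$\Psi_P(u_1h,\dots,u_ch)$, with $g$ of degree $p+c$ and with
$\alpha_i=\xi_i=0$ for $i>c$. Indeed, only $\psi_1,\dots,\psi_c$ and $c$-jets
occur in Step 2, and $p+c-\iota c\ge c$. So $E$ kills $\mu^{m-c}$ times the
coefficient of $\varepsilon_1\cdots\varepsilon_c$ in \eqref{formula}. As
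before, this gives \eqref{vanishing} for $2\le d\le c$. But now $Z_{mm}=1$, and
the induction continues: for $d=1$ take $g_1=Z_{11}-Z_{mm}$, so that
$[g_1]=\Gamma_{11}$, and for $d=0$ take $g_0=1$. We conclude that
$E(\mu^m)=0$. This says that $c_1(\mathcal V)^m=0$, which is impossible.
\end{proof}

\section{The case $n=m$: Veronese varieties}\label{veronese}

If $n=m$, then $X=Y$ is an arbitrary smooth variety,
$\mathcal V=\mathcal L$, and $r_k=\binom{n+k}k$. In this case $U=0$, every $P$
is admissible, and no approximation is needed. We write $L=c_1(\mathcal L)$.

\begin{thm}\label{thm-veronese}
Let $X\subset\mathbb P^N$ be a smooth, non-degenerate variety of dimension $n$,
let $k\ge2$, and suppose that $N\le\binom{n+k}k+n-2$.
\begin{itemize}
\item[(i)] If $\Phi_k$ is finite and reduced, then
$(kK_X+(n+1)L)^n=\sum_{x\in\Phi_k}\res_x(P)$ for an invariant $P$ depending
only on $n$ and $k$.
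\item[(ii)] If $\Phi_k=\emptyset$, then $X$ is the $k$th Veronese embedding of
$\mathbb P^n$.
\end{itemize}
\end{thm}

\begin{proof}
Here $\Theta=\mu$ is a scalar, and $h$ acts on $S^kW$ as the derivation
$\Gamma'=\Gamma+\mu/k$. Let $B'$ be the matrix $B$ formed with $\Gamma'$. For
$\varpi\in S_n$ put
\[P=\textstyle\bigl(\prod_iZ_{i,\varpi(i)}\bigr)\,\psi_1\wedge\dots\wedge\psi_n,\]
where $\psi_i$ is now just evaluation at $e_i$. In Step 1 of the proof of
Proposition \ref{evaluation} the vector $\mathcal Y$ is constant. So
$\widetilde\Psi_P$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in
$\prod_iZ_{i,\varpi(i)}$, where $Z=\varepsilon\Gamma'+B'\varepsilon$. The
diagonal entries of this matrix are $k\varepsilon_i\Gamma'_{ii}$. The others
are $\varepsilon_i\Gamma'_{il}$ if $k\ge3$, and
$\varepsilon_i\Gamma'_{il}+\varepsilon_l\Gamma'_{li}$ if $k=2$.

Let $E$ be as in the proof of Theorem \ref{plucker}. Then
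$0=E(\widetilde\Psi_P)$ is a positive multiple of $E(\Gamma'_\varpi)$. Hence
$E$ vanishes on all forms of degree $n$ in $\Gamma'$. For $z=k/(n+1)$ the
polynomial \eqref{adjoint} equals $z^n\det(\tr\Gamma'+\Gamma')$, which is such
a form. This proves (i).

If $\Phi_k=\emptyset$, then $\mathcal L$ generates $k$-jets at every point. By
\cite[Section 3]{DJL}, this implies that $kK_X+(n+1)L$ is ample unless
$(X,\mathcal L)=(\mathbb P^n,\mathcal O(k))$. Ampleness is excluded by (i).
Finally $V=H^0(\mathbb P^n,\mathcal O(k))$, since $\dim V\ge\binom{n+k}k$.
\end{proof}

\noindent{\it Remark.} The bound on $N$ is sharp, by the Example in Section
\ref{scrolls}. The condition $k\ge2$ is also necessary, as smooth hypersurfaces
of dimension at least two show. For $k=2$, the theorem says that a smooth
$n$-fold in a projective space of dimension less than $n(n+5)/2$ has a point
where the second osculating space has dimension less than $n(n+3)/2$, unless it
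is the quadratic Veronese variety.

\end{document}
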